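\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{co}{Corollary}[section]
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}

\begin{document}

\title[Local Utilities and Monotone Comparative Statics]{Local Utilities Characterize Monotone Comparative Statics at Every Order of Risk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Raymond and Song give sufficient conditions for monotone comparative statics under non-expected utility. They add to the expected utility conditions either quasiconcavity or a restriction on how local utilities vary with the lottery. I show that, at every order of risk, the expected utility conditions alone, imposed on each local utility, are necessary and sufficient. The characterization extends to any number of crossings and to preferences with kinks. It fails for single crossing of densities. Applications cover portfolio choice, prevention, and disappointment aversion.
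\end{abstract}

\maketitle

\section{Introduction}

Many predictions about choice under risk say that an agent who is less averse to some kind of risk accepts more of it. Under expected utility (EU), Athey \cite{athey} derives such monotone comparative statics (MCS) from two assumptions. The distributions generated by different actions, or their integrals, cross once. The matching derivative of the Bernoulli utility is log-supermodular (log-spm) in the outcome and the parameter.

Raymond and Song \cite{rs}, henceforth RS, replace the Bernoulli utility by the local utilities of Machina \cite{machina}. Each of their two extensions needs a hypothesis with no EU counterpart. Their Propositions 6.1 and 6.2 yield MCS if preferences are Hadamard differentiable and the objective is quasiconcave. Their Proposition 6.3 allows Gateaux differentiability and any objective, but asks for log-supermodularity also in the weight with which two lotteries are mixed. I call this the \emph{mixture condition}. RS point out that their conditions are not necessary and that they exclude nonsmooth models such as disappointment aversion.

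This paper gives an exact condition. Call a choice problem of order $n$ if its lotteries share $n-1$ moments and their $(n-1)$-fold integrated distribution functions cross once. The results are as follows.
\begin{enumerate}
\item Let the agent be strictly averse to $n$th-degree risk, where $n\geq1$. MCS holds in all problems of order $n$ if and only if the signed $n$th derivative of every local utility is log-spm. Neither quasiconcavity nor the mixture condition is needed. Sufficiency uses only Gateaux differentiability, and necessity adds continuity of local utilities along mixtures.
\item More generally, local utilities are totally positive of order $r$ if and only if preferences have the corresponding variation-diminishing property.
\item Both characterizations hold for continuous preferences with kinks, under a pointwise Lipschitz condition that cannot be dropped.
\end{enumerate}
Cases (2) and (3) of RS Proposition 6.3 are the orders $n=1$ and $n=2$. Their case (1) concerns densities, and I show that there the extra hypothesis cannot be removed.

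The proofs leave the segment joining two lotteries. A change in distribution is split into increases and decreases in risk that are ordered by likelihood ratio and can be scaled independently. At order one it suffices to cut the distribution functions where they cross. At higher orders this cut can produce negative probabilities, and the main work is to show that a splitting nevertheless exists.

Section \ref{s:lit} reviews the literature, Section \ref{s:frame} fixes notation, and Section \ref{s:ex} gives examples. Section \ref{s:main} states the results, Section \ref{s:app} applies them, and Section \ref{s:con} concludes. Proofs are in Appendices \ref{s:lem} and \ref{s:proofs}.

\section{Literature Review}\label{s:lit}

The ordinal theory of MCS is due to Milgrom and Shannon \cite{ms}. RS also build on the interval dominance order and the aggregation theorem of Quah and Strulovici \cite{qs09,qs12}. Under EU, the link between single crossing and comparative risk attitudes is developed by Diamond and Stiglitz \cite{ds}, Jewitt \cite{jewitt} and Athey \cite{athey}. Chiu \cite{chiu} and Denuit and Eeckhoudt \cite{de} treat higher orders. These results can be viewed as instances of the variation-diminishing property of linear operators (Karlin \cite{karlin}).

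Two cases of the results below are known without EU, and I do not claim them. For smooth preferences, the case of order one and one crossing is essentially Theorem 4 of Machina \cite{machina}, whose statement on compensated spreads needs no quasiconcavity. Chew, Karni and Safra \cite{cks} carry this analysis to Gateaux derivatives and rank-dependent utility. The smooth case of no crossing is the local characterization of stochastic dominance in \cite{machina} and in Cerreia-Vioglio, Maccheroni and Marinacci \cite{cmm}. To my knowledge, the results for single crossing at orders $n\geq2$, for several crossings, and for crossings under nonsmooth preferences are new.

Whitmeyer \cite{whit} studies a different converse. He fixes one preference, varies the payoffs, and shows that several classical predictions force EU or another special functional form. Here the parameter changes preferences, and no functional form results.

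The proofs adapt the inequality theorem of Gale and Nikaid\^o \cite{gn}, with the degree argument of Mas-Colell \cite{mc}. In two dimensions this step is a version of the Spence--Mirrlees argument in \cite{ms}.

\section{Framework}\label{s:frame}

\subsection{Definitions: Risk Preferences}
Let $\Delta(Z)$ be the set of lotteries on $Z=[\underline z,\overline z]$, with the topology of weak convergence. A lottery is identified with its distribution function. An agent with parameter $\theta\in\Theta\subseteq\R$ maximizes $V(\theta,\cdot):\Delta(Z)\to\R$. This covers both channels in RS. If $\theta$ changes the payoff $\varphi(z,\theta)$ in state $z$, take $V(\theta,F)$ to be the value of the law of $\varphi(\cdot,\theta)$ under $F$.

Fix an integer $n\geq1$.

\begin{definition}
$V$ is \textbf{$n$-smooth} if for each $\theta$ and $F$ there is a \textbf{local utility} $u(\cdot,\theta,F)$, with an absolutely continuous derivative of order $n-1$, such that for every $G$
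\[
V(\theta,(1-\alpha)F+\alpha G)-V(\theta,F)=\alpha\int u(z,\theta,F)\,d(G-F)+o(\alpha)\quad\text{as }\alpha\downarrow0 .
\]
Normalize $u(\underline z,\theta,F)=0$ and put $w=(-1)^{n+1}\partial^nu/\partial z^n$. Local utilities are \textbf{mixture continuous} if $u(z,\theta,(1-\alpha)F+\alpha G)\to u(z,\theta,F)$ as $\alpha\downarrow0$, for all $z,\theta,F,G$.
\end{definition}

Thus $w=u_1$ when $n=1$ and $w=-u_{11}$ when $n=2$, where subscripts denote partial derivatives.

A finite signed measure $\mu$ on $Z$ is \textbf{balanced} if $\int z^jd\mu=0$ for $0\leq j<n$. For balanced $\mu$ define
\[
D_\mu(z)=-\frac1{(n-1)!}\int (z-s)_+^{n-1}\,d\mu(s),
\]
where $s_+^0$ is the indicator of $s\geq0$. This function is right-continuous, vanishes outside $[\underline z,\overline z)$, and determines $\mu$. For $n=1$, $D_{G-F}=F-G$. For $n=2$, $D_{G-F}(z)=\int_{\underline z}^z(F-G)$. Taylor's formula at $\overline z$ gives
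\begin{equation}\label{e:parts}
\int u(z,\theta,F)\,d\mu(z)=\int w(z,\theta,F)D_\mu(z)\,dz .
\end{equation}

If $G-F$ is balanced and nonzero and $D_{G-F}\geq0$, then $G$ has less $n$th-degree risk than $F$ (Ekern \cite{ekern}). $V$ is \textbf{strictly averse} if in that case $V(\theta,G)>V(\theta,F)$ for all $\theta$. By \eqref{e:parts}, this holds whenever every $w(\cdot,\theta,F)$ is positive almost everywhere (a.e.).

\subsection{Definitions: Comparative Statics}
A kernel $K$ on a product of two ordered sets is \textbf{TP$_r$} if $\det[K(s_i,t_j)]\geq0$ for all $k\leq r$, $s_1<\dots<s_k$ and $t_1<\dots<t_k$. It is \textbf{totally positive} if it is TP$_r$ for every $r$. TP$_2$ means nonnegative and log-spm. For the kernel $w(\cdot,\cdot,F)$, the inequality is required for all $\theta_1<\dots<\theta_k$ and a.e.\ $z_1<\dots<z_k$.

A \textbf{pattern} is an alternating string of signs $\e=(\e_1,\dots,\e_k)$. A function or vector $g$ \textbf{displays} $\e$ if $\e_ig(t_i)>0$ for some $t_1<\dots<t_k$. Let $S(g)$ be the number of sign changes of $g$, ignoring zeros. If $g\neq0$ and $S(g)<\infty$, then $g$ has a unique longest pattern $\e$, of length $S(g)+1$, and
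\begin{equation}\label{e:rev}
\text{every pattern that $g$ does not display contains $-\e$.}
\end{equation}

\begin{definition}
$V$ is \textbf{variation diminishing of order $r$ (VD$_r$)} if, whenever $G-F$ is balanced, every pattern of length at most $r$ displayed by $\theta\mapsto V(\theta,G)-V(\theta,F)$ is displayed by $D_{G-F}$.
\end{definition}

\subsection{The Monotone Comparative Statics Problem}
An action $x\in X\subseteq\R$ yields the lottery $H_x$. The objective is $U(x,\theta)=V(\theta,H_x)$.

\begin{definition}
$(H_x)_{x\in X}$ is a \textbf{problem of order $n$} if, for all $\hat x>x$, the measure $H_{\hat x}-H_x$ is balanced and $D_{H_{\hat x}-H_x}$ does not display $(+,-)$.
\end{definition}

$U$ is \textbf{SC2} if $U(\hat x,\theta)\geq(>)\,U(x,\theta)$ implies $U(\hat x,\hat\theta)\geq(>)\,U(x,\hat\theta)$ for all $\hat x>x$ and $\hat\theta>\theta$. \textbf{MCS} holds if $\arg\max_{x\in X}U(x,\theta)$ is nondecreasing in $\theta$ in the strong set order.

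\section{Motivating Examples}\label{s:ex}

\subsection{The Mixture Condition}
As a restriction on preferences, the mixture condition is severe. Take $n=1$ and $w>0$. Suppose that $w(z,\theta,(1-\alpha)F+\alpha G)$ is log-spm in $(z,\alpha)$ whenever $(H_0,H_1)=(F,G)$ is a problem of order one. Both $(F,\delta_{\overline z})$ and $(\delta_{\overline z},F)$ are such problems. So $w(z,\theta,F)/w(z,\theta,\delta_{\overline z})$ is constant in $z$. Along any segment, $V(\theta,\cdot)$ then moves in the same direction as the expectation of $u(\cdot,\theta,\delta_{\overline z})$. The agent is therefore an EU maximizer.

\subsection{Local Utilities on a Segment}\label{s:seg}
RS restrict only the local utilities at mixtures of the available lotteries. Without the mixture condition, that is too little. Let $Z=[-1,1]$ and $\Theta=[0,\frac1{10}]$. Write $m$ and $q$ for the first two moments of $F$, and set
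\[
V(\theta,F)=(1+\theta q)m+\tfrac1{10}\int_0^q(1+\theta s)(1-2s)\,ds .
\]
Then $u_1=1+\theta q+2z[\theta m+\frac1{10}(1+\theta q)(1-2q)]>0$. Take $H_0=\delta_0$ and $H_1=\frac12(\delta_{-1}+\delta_1)$. At $(1-\alpha)H_0+\alpha H_1$ we have $u_1=(1+\theta\alpha)(1+(1-2\alpha)z/5)$, which is log-spm in $(z,\theta)$. Yet $U(1,\theta)-U(0,\theta)=-\theta/60$, so MCS fails.

\subsection{Single Crossing of Densities}\label{s:dens}
Case (1) of RS Proposition 6.3 assumes that densities cross once and that $u$ itself, suitably normalized, is log-spm. Here it is not enough to impose this at every lottery. Let $Z=\Theta=[0,1]$ and $V(\theta,F)=\int_0^m(1+\theta s)(1-2s)\,ds$. Up to an additive constant, the local utility is $(1+\theta m)(2+(1-2m)z)$. It is positive and log-spm in $(z,\theta)$ at every $F$. If $H_0$ and $H_1$ have densities $2-2z$ and $2z$, then $U(1,\theta)-U(0,\theta)=-\theta/162$, and MCS fails.

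\section{Actions Affect Distribution}\label{s:main}

\subsection{Necessity and Sufficiency for $U$ to be SC2}

\begin{prop}\label{p:mcs}
Let $n\geq1$, and let $V$ be $n$-smooth and strictly averse. Consider the statements
\begin{enumerate}
\item $w(\cdot,\cdot,F)$ is TP$_2$ for every $F$;
\item $U$ is SC2 in every problem of order $n$;
\item MCS holds in every problem of order $n$.
\end{enumerate}
Then $(1)\Rightarrow(2)\Leftrightarrow(3)$. If local utilities are mixture continuous, all three are equivalent.
\end{prop}

When $w$ is positive and differentiable, (1) says that $-w_1/w$ is nonincreasing in $\theta$. This index is local absolute risk aversion for $n=1$, prudence for $n=2$, and temperance for $n=3$. Local utilities at different lotteries are never compared.

\begin{remark}
Under EU, $w$ does not depend on $F$, and for $n=1,2$ statement (1) is Athey's condition. Some strictness is needed even then, since an agent who is indifferent among all lotteries can violate the strict part of SC2.
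\end{remark}

\subsection{Several Crossings}
The next result assumes no strictness and allows any number of crossings.

\begin{prop}\label{p:vd}
Let $n,r\geq1$, and let $V$ be $n$-smooth. If $w(\cdot,\cdot,F)$ is TP$_r$ for every $F$, then $V$ is VD$_r$. The converse holds if local utilities are mixture continuous.
\end{prop}

For example, let $r=3$ and let $D_{G-F}$ have longest pattern $(-,+,-)$. If two agents strictly prefer $G$ to $F$, then every agent between them weakly prefers $G$.

\begin{remark}
Under EU, Proposition \ref{p:vd} is the classical variation-diminishing theorem \cite[Chapter 5]{karlin} applied to \eqref{e:parts}.
\end{remark}

\subsection{Preferences with Kinks}
Let $Z_N=\{z_0<\dots<z_N\}$ divide $Z$ into $N$ equal intervals, and regard $\Delta(Z_N)$ as a simplex. A map $\phi$ is \textbf{calm} at $p$ if $\limsup_{q\to p}|\phi(q)-\phi(p)|/|q-p|<\infty$.

\begin{definition}
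$V$ is \textbf{regular} if each $V(\theta,\cdot)$ is continuous on $\Delta(Z)$ and its restriction to each $\Delta(Z_N)$ is calm at every interior point.
\end{definition}

Disappointment aversion \cite{gul} is regular. So is cautious expected utility \cite{cdo}, $\inf_vv^{-1}(\int v\,dF)$, when the slopes of the utilities $v$ lie in a compact subset of $(0,\infty)$.

By Stepanov's theorem \cite[3.1.9]{federer}, a map that is calm on an open set is differentiable a.e.\ there. So at a.e.\ $p\in\Delta(Z_N)$ the gradient of a regular $V(\theta,\cdot)$ gives a local utility $u(\cdot,\theta,p)$ on $Z_N$. Its signed $n$th differences are
\[
w^N(j,\theta,p)=-\sum_{l=0}^n(-1)^l\binom nl u(z_{j+l},\theta,p),\qquad 0\leq j\leq N-n .
\]

\begin{prop}\label{p:kink}
Let $n,r\geq1$, and let $V$ be regular. The following are equivalent:
\begin{enumerate}
\item for every $N>n$ and every finite $\Theta'\subseteq\Theta$, the matrix $[w^N(j,\theta,p)]_{j,\,\theta\in\Theta'}$ is TP$_r$ for a.e.\ $p\in\Delta(Z_N)$;
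\item $V$ is VD$_r$.
\end{enumerate}
If $r=2$ and $V$ is strictly averse, they are also equivalent to each of statements (2) and (3) of Proposition \ref{p:mcs}.
\end{prop}

Calmness cannot be dropped, even if local utilities exist a.e. Let $n=1$, $Z=[0,1]$ and $\Theta=\{0,1\}$. With $C$ the Cantor function, put
\[
V(\theta,F)=\int z\,dF+\theta\,C\Big(\int(2z-z^2)\,dF\Big).
\]
This $V$ is continuous and strictly averse, and both agents have local utility $z$ at a.e.\ $p$. Take $H_0=\delta_{1/2}$ and $H_1=\frac12(\delta_0+\delta_1)$. Then $U(1,\theta)-U(0,\theta)=\theta(C(\frac12)-C(\frac34))=-\theta/6$, so MCS fails.

\subsection{Splitting a Change in Distribution}
The three propositions rest on a fact about distributions alone.

\begin{prop}\label{p:split}
Let $n\geq1$. Suppose $G-F$ is balanced and $D_{G-F}$ has longest pattern $(\e_1,\dots,\e_k)$. There are balanced measures $\mu_1,\dots,\mu_k$ with sum $G-F$ such that
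\begin{enumerate}
\item $F_t=F+\sum_it_i\mu_i$ is a lottery for every $t\in[0,1]^k$;
\item the kernel $(z,i)\mapsto A_i(z)=\e_iD_{\mu_i}(z)$ is totally positive.
\end{enumerate}
\end{prop}

For the pattern $(-,+)$, the measure $\mu_1$ raises $n$th-degree risk and $\mu_2$ lowers it, and $A_2/A_1$ is nondecreasing. The lotteries $F$ and $G$ are opposite corners of a parallelogram. The sufficiency proof for this pair in Proposition \ref{p:vd} uses local utilities only on that parallelogram. Section \ref{s:seg} shows that its diagonal would not do.

\section{Applications}\label{s:app}

\subsection{Portfolio Choice}
An agent holds $x\in X\subseteq[0,\overline x]$ units of an asset with bounded excess return $\tilde s$. Let $H_x$ be the law of $x\tilde s$. For $\hat x>x$, the function $H_x-H_{\hat x}$ is nonpositive on $z<0$ and nonnegative on $z\geq0$. So the problem has order one, and Proposition \ref{p:mcs} applies.

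\begin{co}
If $V$ is $1$-smooth and each $u_1(\cdot,\cdot,F)$ is positive and log-spm, optimal holdings are nondecreasing in $\theta$.
\end{co}

When $\theta$ is wealth, the log-spm condition is what RS call D-DARA. For strictly monotone preferences, their Propositions 7.1 and 7.2 therefore need neither quasiconcavity nor Hadamard differentiability. Under Fr\'echet differentiability this can also be deduced from \cite[Theorem 4]{machina}.

\subsection{Prevention}
An agent faces a loss $\lambda>0$ with probability $\pi<1$. By paying $x\lambda$, with $x\in X\subseteq[0,\pi]$, she lowers the probability to $\pi-x$. Mean wealth does not depend on $x$. For $\hat x>x$, the function $H_x-H_{\hat x}$ takes in turn the values $-(\pi-\hat x)$, $\hat x-x$ and $\pi-x-1$. Its integral starts at zero, weakly falls, rises, and falls back to zero. So the problem has order two.

\begin{co}
If $V$ is $2$-smooth and each $-u_{11}(\cdot,\cdot,F)$ is positive and log-spm, optimal prevention is nondecreasing in $\theta$.
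\end{co}

That is, an agent with less prudent local utilities prevents more. See \cite{eg} for the link between prudence and prevention under EU. Quasiconcavity fails here in the simplest cases. With quadratic Bernoulli utility and $\pi>1/2$, $U$ is strictly convex on $[0,\pi]$ with an interior minimum.

\subsection{Disappointment Aversion}
Let $\Theta=\{0,1\}$. Agent $\theta$ has a $C^1$ utility $v_\theta$ with $v_\theta'>0$ and a coefficient $\beta_\theta\geq0$. Following Gul \cite{gul}, $V(\theta,F)$ is the number $y$ that solves
\[
\int\gamma_\theta(v_\theta(z)-y)\,dF(z)=0,\qquad \gamma_\theta(s)=s+\beta_\theta\min(s,0).
\]

\begin{co}\label{c:gul}
Suppose the two preferences differ. MCS holds in every problem of order one if and only if $\beta_1=0$ and $v_1'/v_0'$ is nondecreasing.
\end{co}

In particular, lowering the coefficient from one positive value to another leads to a safer choice in some problem.

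\section{Conclusion}\label{s:con}

Table \ref{t:sum} compares the results with those of RS.

\begin{table}[h]
\small
\begin{tabular}{|l|l|l|}
\hline
\textbf{Setting}&\textbf{RS}&\textbf{Local condition alone}\\ \hline\hline
Densities cross once&sufficient, with extra hypothesis&not sufficient\\ \hline
Order $1$&sufficient, with extra hypothesis&exact (see also \cite{machina})\\ \hline
Order $2$&sufficient, with extra hypothesis&exact\\ \hline
Orders $n\geq3$&not covered&exact\\ \hline
Several crossings&not covered&exact\\ \hline
Kinks&not covered&exact\\ \hline
\end{tabular}
\smallskip
\caption{Comparison with Raymond and Song}\label{t:sum}
\end{table}

Two qualifications apply. First, necessity refers to the class of all problems of a given order. In one fixed problem MCS may hold for other reasons. Second, for a fixed problem my hypotheses and those of RS are not nested, because theirs involve fewer lotteries. Section \ref{s:seg} shows that some enlargement is unavoidable once quasiconcavity and the mixture condition are both removed.

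\section{Appendix: Preliminary Lemmas}\label{s:lem}

\subsection{Sign Reversal}
The first lemma is classical \cite[Chapter 5]{karlin}. I prove the form used here.

\begin{lemma}\label{l:lin}
A matrix $K$ is TP$_r$ if and only if, for every vector $c$, every pattern of length at most $r$ displayed by $Kc$ is displayed by $c$.
\end{lemma}

\begin{proof}
Let $K$ be TP$_r$ and suppose the property fails for $c$. By \eqref{e:rev}, $c$ has a longest pattern $\e$ of length $k\leq r$, and $Kc$ displays $-\e$ on rows $\rho_1<\dots<\rho_k$. Write $c=\sum_j\e_jc^j$ with $c^j\geq0$ supported on successive intervals. By the Cauchy--Binet formula, $J=[\e_i\e_j(Kc^j)_{\rho_i}]$ has nonnegative principal minors. Its row sums are negative, so $J+\Lambda$ is singular for some positive diagonal $\Lambda$. But $\det(J+\Lambda)\geq\det\Lambda>0$.

Conversely, suppose $K$ is not TP$_r$. Let $K_0$ be a smallest square submatrix with negative determinant, and let $\e$ be a pattern of that size. Put $c=\operatorname{adj}(K_0)\e$. By minimality $\e_ic_i\geq0$ for all $i$, so $c$, padded with zeros, does not display $-\e$. But $K_0c=(\det K_0)\e$ does.
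\end{proof}

The next lemma extends the Gale--Nikaid\^o inequality to calm maps. Strict inequalities between vectors hold in every coordinate.

\begin{lemma}\label{l:gn}
Let $\phi:(0,1)^k\to\R^k$ be calm at every point. Suppose that a.e.\ its derivative has nonnegative principal minors. Then there are no $a<b$ with $\phi(b)<\phi(a)$.
\end{lemma}

\begin{proof}
Suppose there are. Such pairs form an open set. By Fubini's theorem we can choose one so that, on each face of the box $[a,b]$, the derivative $\phi'$ exists and has nonnegative principal minors at a.e.\ point of that face. Subtract a constant vector so that $\phi(b)<0<\phi(a)$. Let $P$ be the nearest-point projection onto $[a,b]$, and put
\[
\Phi(y)=\phi(Py)+y-Py,\qquad y\in\R^k .
\]
This map is calm. It differs from the identity by a bounded function, so it has degree one. For a.e.\ $y$, $\det\Phi'(y)$ is the principal minor of $\phi'(Py)$ on $\{i:a_i<y_i<b_i\}$, the empty minor being $1$. Hence $\det\Phi'\geq0$ a.e.

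The domain of a calm map is a countable union of sets on which the map is Lipschitz. By the area formula, $\Phi$ therefore sends null sets, and the set where $\det\Phi'=0$, to null sets \cite[3.1.8, 3.2.3]{federer}. So for a.e.\ $\eta$, the derivative $\Phi'$ exists with positive determinant at every preimage of $\eta$. Each preimage is then isolated and has local degree one, so there is exactly one. But every $\eta$ near $0$ has the two preimages $a-\phi(a)+\eta$ and $b-\phi(b)+\eta$.
\end{proof}

\subsection{Weak Chebyshev Spaces}
A subspace $\Gamma\subseteq\R^M$ of dimension $\kappa\geq1$ is \textbf{weak Chebyshev} if $S(y)\leq\kappa-1$ for all $y\in\Gamma$. A matrix $I+aE_{ij}$ with $a\geq0$ and $|i-j|=1$ is \textbf{elementary}. It adds a multiple of one coordinate to a neighbor, so it never raises $S$. I use four published facts.

\begin{itemize}
\item[(F1)] $\Gamma$ is weak Chebyshev if and only if the nonzero $\kappa\times\kappa$ minors of a basis matrix have a common sign (Gantmacher and Krein; see \cite{karp}). If in addition none of these minors vanishes, call $\Gamma$ \textbf{Chebyshev}.
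\item[(F2)] For $0<\sigma<1$, all minors of $T_\sigma=[\sigma^{(i-j)^2}]$ are positive \cite{whitney}. Hence $T_\sigma$ maps weak Chebyshev spaces to Chebyshev spaces. Also $T_\sigma\to I$ as $\sigma\to0$.
\item[(F3)] A Chebyshev space is spanned by the first $\kappa$ columns of a square matrix whose minors are all positive (Rietsch; see \cite[Theorem 1.1]{bk}). Such a matrix is a product of elementary and positive diagonal matrices \cite{loewner,whitney}. Moving the diagonal factors to the right, the space equals $L_1\cdots L_s(\R^\kappa\times\{0\})$ with each $L_i$ elementary.
\item[(F4)] If all minors of a matrix that use consecutive columns are positive, then all its minors are positive (Fekete; see \cite[Chapter 2]{pinkus}).
\end{itemize}

\begin{lemma}\label{l:wt}
Let $\Gamma$ be weak Chebyshev and $0\neq\xi\in\Gamma$. Then $\xi$ lies in a weak Chebyshev subspace of $\Gamma$ of dimension $S(\xi)+1$.
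\end{lemma}

\begin{proof}
Call a coordinate \emph{null} in a space if it vanishes on the whole space. Two observations hold for every weak Chebyshev $\Gamma$.

(a) Let $p<q$ be non-null, with only null coordinates between them. Then no form $y_p+cy_q$ with $c>0$ vanishes on $\Gamma$. Otherwise take a nonzero maximal minor that uses row $p$. It cannot use row $q$, and replacing $p$ by $q$ reverses its sign, contrary to (F1).

(b) Let $\kappa\geq2$ and let $i$ be non-null. Form $\Gamma/i$ from $\{y\in\Gamma:y_i=0\}$ by reversing the signs of all coordinates after $i$. Then $\Gamma/i$ is weak Chebyshev. To see this, choose a basis matrix whose row $i$ is $(1,0,\dots,0)$, expand the maximal minors containing that row along it, and apply (F1).

The proof is by induction on $\kappa$. The case $\kappa=1$ is trivial.

\emph{Step 1. The conclusion holds if $\xi_i=0$ for a non-null $i$, and some change of $\xi_i$ alone would raise $S(\xi)$.} By induction it suffices to find a proper weak Chebyshev subspace containing $\xi$.

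Suppose $\xi$ vanishes on one whole side of $i$. Let $i'$ be the outermost non-null coordinate in that direction, possibly $i$ itself. Then $\Gamma/i'=\{y\in\Gamma:y_{i'}=0\}$ works.

Otherwise let $p<i<q$ be the nearest coordinates at which $\xi$ is nonzero. The hypothesis gives $\xi_p\xi_q>0$. We may take $i$ to be the first non-null coordinate after $p$. If $\Gamma/i$ has a non-null coordinate strictly between $p$ and $q$, let $j$ be the first one. The two sign reversals cancel except on coordinates that vanish, so
\[
(\Gamma/i)/j=\{y\in\Gamma:y_i=y_j=0\}
\]
works. If there is no such $j$, overwrite coordinate $i$ of each $y\in\Gamma/i$ by $y_p/|\xi_p|+y_q/|\xi_q|$. This leaves $S(y)$ unchanged, so the resulting space $\Gamma'$ is weak Chebyshev. By (a), $i$ is non-null in $\Gamma'$. Then
\[
\Gamma'/i=\{y\in\Gamma:y_i=0,\ y_p/\xi_p=y_q/\xi_q\}
\]
works.

\emph{Step 2. The conclusion holds if $\Gamma=L_1\cdots L_s(\R^\kappa\times\{0\})$ with elementary $L_i$.} Use induction on $s$. If $s=0$, cut $\xi$ into $S(\xi)+1$ successive pieces of constant sign and take their span.

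If $s\geq1$, write $L_1=I+aE_{ij}$. For $0\leq\tau\leq a$ put $\xi^\tau=(I-\tau E_{ij})\xi$ and
\[
\Gamma^\tau=(I-\tau E_{ij})\Gamma=(I+(a-\tau)E_{ij})L_2\cdots L_s(\R^\kappa\times\{0\}).
\]
Each $\Gamma^\tau$ is weak Chebyshev, and $S(\xi^\tau)\geq S(\xi)$. It suffices to prove the conclusion for one pair $(\Gamma^\tau,\xi^\tau)$ with $S(\xi^\tau)=S(\xi)$, since $I+\tau E_{ij}$ then maps the subspace found to one for $(\Gamma,\xi)$.

If $S(\xi^a)=S(\xi)$, the induction on $s$ applies. Otherwise $S(\xi^a)>S(\xi)$. Only coordinate $i$ moves with $\tau$, so $\xi_j\neq0$ and $\xi_i^\tau=0$ for some $\tau\in[0,a]$. Setting a coordinate to zero cannot raise $S$. Hence $S(\xi^\tau)=S(\xi)$ and $\tau<a$. Coordinate $i$ is non-null in $\Gamma^\tau$, since otherwise $y_i+(a-\tau)y_j$ would vanish on $\Gamma^a$, contrary to (a). Step 1 now applies to $(\Gamma^\tau,\xi^\tau)$.

\emph{Step 3. The general case.} By Lemma \ref{l:lin} and continuity, $S(T_\sigma\xi)=S(\xi)$ for small $\sigma$. By (F2), (F3) and Step 2, $T_\sigma\xi$ lies in a weak Chebyshev subspace of $T_\sigma\Gamma$ of dimension $S(\xi)+1$. Take a limit point of these subspaces as $\sigma\to0$. It lies in $\Gamma$, contains $\xi$, and is weak Chebyshev by (F1).
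\end{proof}

\subsection{Splitting on a Grid}
For a sequence $a$ on the integers let $(\nabla a)_j=a_j-a_{j-1}$. Let $\mathcal S_N$ be the space of sequences supported in $\{0,\dots,N-n\}$. Then $\nabla^n$ maps $\mathcal S_N$ bijectively onto the sequences supported in $\{0,\dots,N\}$ whose moments of orders $0,\dots,n-1$ vanish. For a nonzero finitely supported sequence, $\nabla$ keeps the first nonzero entry and adds at least one sign change. Hence
\begin{equation}\label{e:rolle}
S(\nabla^na)\geq S(a)+n\qquad(0\neq a\in\mathcal S_N).
\end{equation}

\begin{lemma}\label{l:grid}
Let $d\in\mathcal S_N$ have longest pattern $(\e_1,\dots,\e_k)$. There are $a^1,\dots,a^k\in\mathcal S_N$ with $d=\sum_i\e_ia^i$ such that
\begin{enumerate}
\item for $t\in[0,1]^k$, each entry of $\nabla^n\sum_it_i\e_ia^i$ lies between $0$ and the corresponding entry of $\nabla^nd$;
\item the matrix with columns $a^1,\dots,a^k$ is totally positive.
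\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $d$ by $-d$ if needed, assume $\e_i=(-1)^{i-1}$. Write $\nabla^nd=\nu^1+\dots+\nu^m$, where the $\nu^l$ are nonzero, are supported on successive disjoint intervals, and satisfy $(-1)^{l-1}\nu^l\geq0$. By \eqref{e:rolle}, $m\geq k+n$. Define
\[
\Gamma=\Big\{(\psi_m,\dots,\psi_1,a_0,\dots,a_{N-n}):\ a\in\mathcal S_N,\ \nabla^na=\sum_l\psi_l\nu^l\Big\}.
\]
Call the first $m$ coordinates the \emph{head} and the rest the \emph{tail}. On $\Gamma$ the head determines the tail. The head is subject to $n$ linear constraints, so $\dim\Gamma\geq m-n$.

\emph{Step 1. $\Gamma$ is weak Chebyshev.} Take $0\neq y\in\Gamma$, and let $l_1<\dots<l_s$ be the indices with $\psi_l\neq0$. If $l_{i+1}-l_i$ is odd, passing from $l_i$ to $l_{i+1}$ produces a sign change in exactly one of $\psi$ and $\nabla^na$. If it is even, it produces one in both or in neither. So $S(\psi)+S(\nabla^na)\leq l_s-l_1$. The first nonzero entry of $a$ has the sign of $(-1)^{l_1-1}\psi_{l_1}$. A sign change between head and tail therefore requires $l_1\geq2$. With \eqref{e:rolle},
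\[
S(y)\leq S(\psi)+(l_1-1)+S(a)\leq l_s-1-n\leq\dim\Gamma-1 .
\]

The vector $\xi=(1,\dots,1,d)$ lies in $\Gamma$, and $S(\xi)=k-1$. By Lemma \ref{l:wt}, it lies in a weak Chebyshev space $\Pi\subseteq\Gamma$ of dimension $k$.

\emph{Step 2. A basis of the Chebyshev space $T_\sigma\Pi$.} Number the coordinates $1,2,\dots$ from the left. For $1\leq j\leq k$ let $h^j\in T_\sigma\Pi$ equal $1$ at coordinate $j$ and vanish at $1,\dots,j-1$ and at $m-k+j+1,\dots,m$. Let $Y$ have columns $h^1,\dots,h^k$. Its first $k$ rows form a unit triangular matrix, so all its maximal minors are positive.

Fix $j\leq j'$ and put $\ell=j'-j+1$. Consider the maximal minor on the rows $1,\dots,j-1$, the rows $m-k+j'+1,\dots,m$, and a set $R$ of $\ell$ other rows. By the placement of the zeros it equals
\[
\pm\det Y[R;j,\dots,j']\prod_{i>j'}h^i_{m-k+i}.
\]
The sign is $+$ if $R$ lies between the two groups of rows. It is $(-1)^{\ell(k-j')}$ if $R$ lies in the tail.

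Take $\ell=1$ and $j=k,k-1,\dots,1$ in turn. This shows that $h^j$ is positive at $j,\dots,m-k+j$, so its head is nonnegative. It follows that $\det Y[R;j,\dots,j']$ has sign $(-1)^{\ell(k-j')}$ for $R$ in the tail.

Let $b^i$ be $\e_i$ times the tail of $h^{k+1-i}$. Reversing the $\ell$ columns multiplies the last determinant by $(-1)^{\ell(\ell-1)/2}$. The factors $\e_i$ multiply it by $(-1)^{\ell(k-j')+\ell(\ell-1)/2}$. So the minors of $(b^1,\dots,b^k)$ on consecutive columns are positive. By (F4), all its minors are positive.

\emph{Step 3. The limit.} Write $T_\sigma\xi=\sum_ic_ih^{k+1-i}$. For small $\sigma$ its tail $\sum_i\e_ic_ib^i$ displays $\e$. By Lemma \ref{l:lin}, every $c_i$ is positive. The heads of the vectors $c_ih^{k+1-i}$ are nonnegative and sum to the head of $T_\sigma\xi$, so they stay bounded as $\sigma\to0$. The vectors themselves stay bounded too. Otherwise normalization would give, in the limit, a nonzero element of $\Pi$ with zero head.

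Along a subsequence they converge to elements of $\Pi$, with heads $\psi^i\geq0$ and tails $\e_ia^i$. These elements sum to $\xi$, and (2) holds in the limit. Finally,
\[
\nabla^n\sum_it_i\e_ia^i=\sum_l\Big(\sum_it_i\psi^i_l\Big)\nu^l
\]
and $\sum_i\psi_l^i=1$ for each $l$. This gives (1).
\end{proof}

\section{Appendix: Proofs for Results in the Main Text}\label{s:proofs}

Rescale so that $Z=[0,1]$. Identify a sequence supported in $\{0,\dots,N\}$ with the measure that puts its $j$th entry at $j/N$. Let
\[
B(s)=\frac1{(n-1)!}\sum_{l=0}^n(-1)^l\binom nl(s-l)_+^{n-1}
\]
be the cardinal B-spline. It is nonnegative, vanishes outside $[0,n)$, and has integral one. Its integer translates sum to one, and the kernel $(s,j)\mapsto B(s-j)$ is totally positive \cite{deboor}. Direct substitution shows that, for $a\in\mathcal S_N$,
\begin{equation}\label{e:spline}
D_{-\nabla^na}(z)=N^{1-n}\sum_ja_jB(Nz-j).
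\end{equation}

\begin{proof}[Proof of Proposition \ref{p:split}]
Put $N'=N-n$ and define
\[
f^N_j=\int B(j-N'z)\,dF(z),\qquad g^N_j=\int B(j-N'z)\,dG(z).
\]
These are lotteries on $Z_N$. The construction moves mass by at most $n/N$, so $f^N\to F$ and $g^N\to G$. By the definition of $B$,
\[
g^N-f^N=-\nabla^nd,\qquad d_j=(N')^{n-1}D_{G-F}(j/N').
\]
Here $d\in\mathcal S_N$. By right-continuity, $d$ has longest pattern $\e$ for large $N$.

Apply Lemma \ref{l:grid} and put $\mu_i^N=-\e_i\nabla^na^i$. These measures are balanced and sum to $g^N-f^N$. For $t\in[0,1]^k$, each entry of
\begin{equation}\label{e:box}
f^N_t=f^N+\sum_it_i\mu^N_i
\end{equation}
lies between the corresponding entries of $f^N$ and $g^N$. So $f^N_t$ is a lottery. By \eqref{e:spline} and Cauchy--Binet, the kernel $(z,i)\mapsto\e_iD_{\mu_i^N}(z)$ is totally positive.

Pass to a subsequence along which each lottery $f^N+\mu_i^N$ converges, and call the limit $F+\mu_i$. The $\mu_i$ are balanced and sum to $G-F$, and $F_t=\lim f^N_t$ is a lottery. Also $D_{\mu_i^N}\to D_{\mu_i}$ outside a countable set. The determinant inequalities in (2) thus hold outside that set, and by right-continuity everywhere.
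\end{proof}

\begin{proof}[Proof of Proposition \ref{p:vd}]
\emph{Sufficiency.} Suppose VD$_r$ fails for $F$ and $G$. Then $F\neq G$. By \eqref{e:rev}, $D_{G-F}$ has a longest pattern $\e$ of length $k\leq r$, and there are $\theta_1<\dots<\theta_k$ with
\begin{equation}\label{e:bad}
\e_i\big(V(\theta_i,G)-V(\theta_i,F)\big)<0,\qquad i=1,\dots,k .
\end{equation}
Take $F_t$ from Proposition \ref{p:split} and put $\phi_i(t)=\e_iV(\theta_i,F_t)$. By \eqref{e:parts}, at $t\in(0,1)^k$ the derivative of $\phi$ in direction $h$ is $J(t)h$, where
\[
J_{ij}(t)=\e_i\e_j\int w(z,\theta_i,F_t)A_j(z)\,dz .
\]
By the integral form of Cauchy--Binet, the principal minor of $J(t)$ on an index set $I$ of size $\ell$ is
\[
\int_{s_1<\dots<s_\ell}\det[w(s_l,\theta_i,F_t)]_{l\leq\ell,\,i\in I}\ \det[A_j(s_l)]_{l\leq\ell,\,j\in I}\ ds\geq0 .
\]

Next, $\phi$ is differentiable. Since $\e_i\e_jJ_{ij}\geq0$, the function $V(\theta_i,F_t)$ is nondecreasing in each $\e_jt_j$. Fix $h$ and $\delta>0$. If $|h'-h|_\infty\leq\delta$ and $\tau>0$ is small, its value at $t+\tau h'$ lies between its values at $t+\tau(h-\delta\e)$ and $t+\tau(h+\delta\e)$. Hence $(\phi(t+\tau h')-\phi(t))/\tau\to J(t)h$ as $\tau\downarrow0$ and $h'\to h$. In finite dimensions this is differentiability, which implies calmness.

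Along the diagonal of the cube, $F_t$ runs through the segment from $F$ to $G$, on which $V$ is continuous. So \eqref{e:bad} gives interior points $a<b$ with $\phi(b)<\phi(a)$. This contradicts Lemma \ref{l:gn}.

\emph{Necessity.} Fix $F$, $k\leq r$ and $\theta_1<\dots<\theta_k$. Let $s_1<\dots<s_k$ be interior Lebesgue points of all the functions $w(\cdot,\theta_i,F)$. For small $h>0$ put
\[
\mu_j=-\sum_{l=0}^n(-1)^l\binom nl\delta_{s_j+lh},\qquad\text{so that}\quad D_{\mu_j}(z)=h^{n-1}B\big((z-s_j)/h\big).
\]
These functions have disjoint ordered supports. Let $G$ be uniform on the points $s_j+lh$, and let $F'=(1-\alpha)F+\alpha G$ with $0<\alpha<1$. Put $K_{ij}=\int u(z,\theta_i,F')\,d\mu_j$.

For $c\in\R^k$ and small $\tau>0$, the measure $F'+\tau\sum_jc_j\mu_j$ is a lottery. Its value to $\theta_i$ is $V(\theta_i,F')+\tau(Kc)_i+o(\tau)$. By VD$_r$, any pattern displayed by $Kc$ is displayed by $\sum_jc_jD_{\mu_j}$, and hence by $c$. Lemma \ref{l:lin} gives $\det K\geq0$.

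Let $\alpha\downarrow0$. Mixture continuity and \eqref{e:parts} give $\det[\int w(z,\theta_i,F)D_{\mu_j}(z)\,dz]\geq0$. Dividing each column by $h^n$ and letting $h\downarrow0$ gives $\det[w(s_j,\theta_i,F)]\geq0$.
\end{proof}

\begin{lemma}\label{l:sc}
Let $V$ be strictly averse and continuous along segments. Then VD$_2$ is equivalent to each of statements (2) and (3) of Proposition \ref{p:mcs}.
\end{lemma}

\begin{proof}
SC2 implies MCS \cite{ms}, and in a problem with two actions the two properties coincide. So (2) and (3) are equivalent.

Assume (2). Strict aversion gives VD$_1$. If $D_{G-F}$ does not display $(+,-)$, then by (2) neither does $V(\cdot,G)-V(\cdot,F)$. Exchanging $F$ and $G$ handles $(-,+)$. So VD$_2$ holds.

Assume VD$_2$. Let $F=H_x$ and $G=H_{\hat x}$ with $\hat x>x$, and let $\hat\theta>\theta$. If $D_{G-F}$ does not change sign, strict aversion makes the sign of $V(\cdot,G)-V(\cdot,F)$ constant. Otherwise its longest pattern is $(-,+)$. Take $F_t$ from Proposition \ref{p:split}. Both $A_1$ and $A_2$ are nonzero, so $V(\cdot,F_t)$ is strictly decreasing in $t_1$ and strictly increasing in $t_2$. By Lemma \ref{l:lin}, $D_{F_t-F}=t_2A_2-t_1A_1$ does not display $(+,-)$. Hence
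\begin{equation}\label{e:weak}
V(\theta,F_t)>V(\theta,F)\quad\Longrightarrow\quad V(\hat\theta,F_t)\geq V(\hat\theta,F).
\end{equation}
If $V(\theta,G)\geq V(\theta,F)$, apply \eqref{e:weak} at $t=(1-\delta,1)$ and let $\delta\downarrow0$. This gives $V(\hat\theta,G)\geq V(\hat\theta,F)$. If $V(\theta,G)>V(\theta,F)$, apply \eqref{e:weak} at $t=(1,1-\delta)$ with $\delta$ small. This gives $V(\hat\theta,G)>V(\hat\theta,F_t)\geq V(\hat\theta,F)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:mcs}]
Combine Proposition \ref{p:vd} for $r=2$ with Lemma \ref{l:sc}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:kink}]
At a point of differentiability $p$, the derivative of $V(\theta,\cdot)$ in direction $-\nabla^nc$, for $c\in\mathcal S_N$, is $\sum_jw^N(j,\theta,p)c_j$.

Assume (2). Let $p$ be an interior point at which $V(\theta,\cdot)$ is differentiable for all $\theta\in\Theta'$. Almost every $p$ qualifies. Suppose $\theta\mapsto\sum_jw^N(j,\theta,p)c_j$ displays a pattern of length at most $r$ on $\Theta'$. Then so does $V(\cdot,p-\tau\nabla^nc)-V(\cdot,p)$ for small $\tau>0$. By VD$_r$, \eqref{e:spline} and Lemma \ref{l:lin}, $c$ displays it. The other direction of Lemma \ref{l:lin} gives (1).

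Assume (1), and suppose VD$_r$ fails. As before we obtain \eqref{e:bad}. By continuity it also holds for $f^N$ and $g^N$ when $N$ is large. Fix such an $N$ for which \eqref{e:box} is defined. For an interior $q\in\Delta(Z_N)$ put
\[
p_t=(1-\delta)f^N_t+\delta q,\qquad\phi_i(t)=\e_iV(\theta_i,p_t).
\]
By uniform continuity, we can fix $\delta>0$ so that $\phi(1,\dots,1)<\phi(0,\dots,0)$ for every $q$. Each $p_t$ is interior, so $\phi$ is calm. By Fubini's theorem, we can choose $q$ so that for a.e.\ $t$ all the $V(\theta_i,\cdot)$ are differentiable at $p_t$ and $[w^N(l,\theta_i,p_t)]$ is TP$_r$. At such $t$,
\[
\frac{\partial\phi_i}{\partial t_j}=(1-\delta)\,\e_i\e_j\sum_lw^N(l,\theta_i,p_t)\,a^j_l .
\]
This matrix has nonnegative principal minors by Cauchy--Binet. Since $\phi$ is continuous on the closed cube, Lemma \ref{l:gn} is contradicted.

The last assertion follows from Lemma \ref{l:sc}.
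\end{proof}

\begin{proof}[Proof of Corollary \ref{c:gul}]
The integrand in the defining equation is continuous and strictly increasing in $z$, and it falls in $y$ at rate at least one. So $V$ is continuous, Lipschitz on each simplex, and strictly averse for $n=1$. Proposition \ref{p:kink} applies.

Let $c_\theta(F)=v_\theta^{-1}(V(\theta,F))$. Outside finitely many hyperplanes of $\Delta(Z_N)$, $c_\theta(p)$ is not a grid point. There, implicit differentiation shows that $w^N(j,\theta,p)$ equals, up to a positive factor independent of $j$,
\[
\int_{z_j}^{z_{j+1}}\rho_\theta(z,p)\,dz,\qquad\text{where}\quad\rho_\theta(z,F)=v_\theta'(z)\big(1+\beta_\theta\mathbf 1\{z<c_\theta(F)\}\big).
\]
If $\beta_1=0$ and $v_1'/v_0'$ is nondecreasing, then $\rho_1/\rho_0$ is nondecreasing in $z$. So $w^N$ is TP$_2$, and MCS holds.

Conversely, assume MCS and fix $F$. Approximate $F$ by lotteries in $\Delta(Z_N)$, $N\to\infty$, at which the formula above holds and $w^N$ is TP$_2$. In the limit, $\rho_1(\cdot,F)/\rho_0(\cdot,F)$ is nondecreasing on $(0,1)\setminus\{c_0(F),c_1(F)\}$. Taking $F=\delta_0$ shows that $v_1'/v_0'$ is nondecreasing. Since the preferences differ, $c_0(F)\neq c_1(F)$ for some $F$. This $F$ is nondegenerate, so $c_1(F)\in(0,1)$. As $z$ passes $c_1(F)$, the ratio is divided by $1+\beta_1$. Hence $\beta_1=0$.
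\end{proof}

\end{document}
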